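\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Periodic Young tableaux, Kummer congruences and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which periodic families of skew Young diagrams admit an analogue of Andr\'e's generating function $\tan x+\sec x$. The generating function of their standard tableaux satisfies an algebraic differential equation if and only if the periodic part has a diagonal with at most one box. In particular, the generating functions for thick diagonal strips sought by Baryshnikov and Romik satisfy no such equation. The proof combines transfer operators with an arithmetic method that needs no functional equation. The method also shows that if $H_n$ satisfies Kummer's congruences and $k\ge2$, then $\sum H_nx^n/n!^k$ is differentially transcendental unless $H_n$ satisfies a linear recurrence with constant coefficients.
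\end{abstract}

\section{Introduction}

\subsection{Up-down permutations and diagonal strips}

Let $A_n$ count the permutations with $\sigma(1)<\sigma(2)>\sigma(3)<\cdots$, and put $\bar A_n=A_n/n!$. Andr\'e \cite{andre} proved that
$$\sum_{n\ge0}\bar A_nw^n=\tan w+\sec w .$$
These permutations are the standard Young tableaux of a zigzag. Baryshnikov and Romik \cite{BR}, building on a method of Elkies \cite{elkies}, studied thicker zigzags. Their \emph{$m$-strip} is a skew diagram whose body consists of $n$ columns of $m$ boxes, each column one box higher than the previous one, with a fixed head and tail attached. Write $f(D)$ for the number of standard Young tableaux of shape $D$. For an $m$-strip they expressed $f(D)/|D|!$ as a determinant of order $\lfloor m/2\rfloor$ built from the numbers $\bar A_n$. For the strips $D_n$ consisting of the body alone, their results give
\begin{align}
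m=3:&\qquad \sum_{n\ge0}\frac{f(D_n)}{(3n)!}\,w^{2n}=\frac{w}{\sin w},\notag\\
m=4:&\qquad \frac{f(D_n)}{(4n)!}=\bar A_{2n}^2-\bar A_{2n-2}\bar A_{2n+2}.\label{eq:four}
\end{align}
They left open the problem of finding the generating functions in the more complicated cases \cite[Section 9, item 3]{BR}.

A Laurent series is \emph{differentially algebraic} if it and finitely many of its derivatives satisfy a nontrivial polynomial equation over $\C(w)$. Otherwise it is \emph{differentially transcendental}. The first class contains the elementary, hypergeometric, D-finite and elliptic functions. It is closed under arithmetic operations, integration, composition and inversion. So the following theorem excludes every finite formula in these terms.

\begin{thm}[$m$-strips]\label{thm:strip}
Fix $m\ge2$, a head and a tail, and let $D_n$ be the corresponding $m$-strips. The series $\sum_n f(D_n)w^{2n}/|D_n|!$ is differentially algebraic if and only if $m\le3$.
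\end{thm}

\subsection{Periodic skew diagrams}

The same question can be answered for every slope and every periodic boundary. A skew diagram is the region between two lattice paths with common endpoints, which we write as words in the steps $\sN$ (up) and $\sE$ (right). Let $u,v$ be words of the same length $q$ with the same number of $\sN$'s, this number being neither $0$ nor $q$. Let $\alpha,\alpha',\beta,\beta'$ be words with $|\alpha|=|\alpha'|$. Suppose that for every $n\ge0$ the words
$$\alpha u^n\beta\qquad\text{and}\qquad \alpha'v^n\beta'$$
are the upper and lower boundaries of a skew diagram $D_n$. We call $(D_n)$ a \emph{periodic family}. Its \emph{thickness} is the least number of boxes on a diagonal in the periodic part, and its \emph{generating function} is
$$F(w)=\sum_{n\ge0}\frac{f(D_n)}{|D_n|!}\,w^{qn}.$$
(Using the exponent $|D_n|$ instead of $qn$ is a monomial substitution, and does not affect differential algebraicity.) The $m$-strips have $q=2$ and thickness $\lfloor m/2\rfloor$.

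\begin{thm}[Periodic families]\label{thm:periodic}
Let $F$ be the generating function of a periodic family of thickness $k$.
\begin{enumerate}
\item[(a)] If $k\le1$, then $F$ is a rational function of $w$ and finitely many exponentials $e^{\omega w}$.
\item[(b)] If $k\ge2$, then $F$ is differentially transcendental. It remains so over the differential field generated by the generating functions of all thinner periodic families and by all series $\sum c_nw^n/n!^{k-1}$ with $c_n\in\Z$.
\end{enumerate}
\end{thm}

Thus each increase in thickness produces a new transcendental. For example, the series for $m=4,6,8,\ldots$ and all their derivatives are algebraically independent.

\subsection{Hadamard products and Kummer congruences}

Theorem \ref{thm:periodic} comes from a general result on the \emph{Hadamard product}
$$\Big(\sum a_nw^n\Big)\odot\Big(\sum b_nw^n\Big)=\sum a_nb_nw^n .$$
An \emph{exponential sum} is a finite sum $\sum c_ie^{\omega_iw}$ with $c_i,\omega_i$ algebraic. Let $\cE$ be the ring of finite sums $\sum_{j\in\Z}w^jR_j(w)$, where each $R_j$ is a quotient of exponential sums. We regard its elements as Laurent series at $0$. Let $\cE_k$ consist of the finite sums of products $g_1\odot\cdots\odot g_k$ with $g_i\in\cE$. Finally, let $\cK_k$ be the field generated over $\C$ by $\cE_1,\ldots,\cE_{k-1}$ and the series $\sum c_nw^n/n!^{k-1}$ with $c_n\in\Z$. It is closed under differentiation.

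\begin{thm}[Hadamard products]\label{thm:hadamard}
Let $k\ge2$. Every $F\in\cE_k$ with a finite radius of convergence is differentially transcendental over $\cK_k$.
\end{thm}

The property of exponentials behind this theorem is arithmetic. Let $\cP$ be an infinite set of primes. A sequence of rational numbers $(H_n)_{n\ge0}$ is a \emph{Kummer sequence} for $\cP$ if, for every $\ell\in\cP$, its terms are $\ell$-integral and
\begin{equation}\label{eq:kummer}
H_{n+\ell}\equiv H_{n+1}\pmod \ell\qquad(n\ge0).
\end{equation}
The numbers $A_n$ are an example, with $\cP$ the primes $\ell\equiv1\pmod4$. Sums, products and shifts of Kummer sequences are Kummer sequences. For such sequences we can say exactly when a differential relation exists.

\begin{thm}[Kummer sequences]\label{thm:kummer}
Let $k\ge2$, and let $H^{(1)},\ldots,H^{(s)}$ be Kummer sequences for the same $\cP$. The series
$$\sum_{n\ge0}H^{(t)}_n\,\frac{w^n}{n!^k}\qquad(t=1,\ldots,s)$$
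and their derivatives are algebraically dependent over $\C(w)$ if and only if there is a nontrivial finite relation $\sum_{t,i}c_{t,i}H^{(t)}_{n+i}=0$, with constant coefficients, valid for all $n\ge0$.
\end{thm}

We give two applications outside the theory of tableaux. Diagonals of rational functions are D-finite, by a theorem of Lipshitz \cite{lipshitz}. Rational functions of exponentials behave in the opposite way.

\begin{cor}\label{cor:diag}
Let $k\ge2$, and let $G$ be a quotient of integer polynomials in $e^{x_1},\ldots,e^{x_k}$ whose denominator is nonzero at the origin. Write the diagonal of $G$ as $\sum H_nw^n/n!^k$. It is differentially algebraic if and only if $H_n$ satisfies a linear recurrence with constant coefficients.
\end{cor}

For instance, $G=e^{x+y}/(e^x+e^y-e^{x+y})$ counts the $0$--$1$ matrices that are determined by their row and column sums \cite{brewbaker}. Here $H_n\ge n!$, so the diagonal is differentially transcendental.

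The second application concerns consecutive patterns \cite{EN}. Unsuccessful searches for differential equations in this subject are reported in \cite{BCG}, but we know of no earlier proof that a finite set of patterns can fail to have one.

\begin{cor}\label{cor:patterns}
There is a set of $40$ consecutive patterns of length $5$ whose avoiders have a differentially transcendental exponential generating function.
\end{cor}

Theorem \ref{thm:periodic}(a) extends classical results on periodic descent sets, which go back to Carlitz \cite{carlitz}. Determinantal formulas for thick shapes are found in \cite{BR,LP,jin}. Section \ref{sec:transfer} derives the version we need by the transfer operator method of \cite{elkies,BR}. The main new point is the proof of transcendence.

Such proofs usually start from a functional equation \cite{klazar,HS,BDR}, from gaps in the series \cite{LR}, or from coefficients that are too large in the ordinary or the $\ell$-adic sense \cite{SS}. (For a recent result on a different tableau model, see \cite{LLX}.) We use congruences instead. Modulo a large prime $\ell$, the quantity $w^\ell$ has derivative zero, so the coefficients near the multiples of $\ell$ describe a deformation of $F$ that satisfies every differential equation of $F$. For $\tan w$ this deformation is translation. For a Hadamard product its iterates move in infinitely many independent directions, which no differential equation allows.

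This construction is related to the $p$-curvature of a differential equation \cite{katz}. Congruences of Lucas type were used to prove algebraic independence by Adamczewski, Bell and Delaygue \cite{ABD}. Obtaining a contradiction from the linearized equation is an old idea, used by Ostrowski \cite{ostrowski} for Dirichlet series.

\section{The transfer operator of a periodic family}\label{sec:transfer}

The aim of this section is the following.

\begin{prop}\label{prop:structure}
The generating function of a periodic family of thickness $k$ is rational if $k=0$, and belongs to $\cE_k$ if $k\ge1$. In both cases its radius of convergence is finite.
\end{prop}

As in \cite{elkies,BR}, we use the fact that $f(D)/|D|!$ is the volume of the set of fillings of $D$ by numbers in $[0,1]$ that increase along rows and columns. The $c$-th diagonal joins the points reached by the two boundary paths after $c$ steps. If it has $d$ boxes, its entries form a point of
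$$\Omega_d=\{0<x_1<\cdots<x_d<1\}.$$
The entries $x$ and $y$ of consecutive diagonals interlace. The pattern is determined by the intervening steps of the upper and lower paths:
$$\begin{array}{ll}
(\sE,\sE):\ x_1<y_1<\cdots<x_d<y_d, &(\sN,\sE):\ y_1<x_1<\cdots<x_d<y_{d+1},\\[2pt]
(\sE,\sN):\ x_1<y_1<\cdots<y_{d-1}<x_d, &(\sN,\sN):\ y_1<x_1<\cdots<y_d<x_d .
\end{array}$$
The transfer operator of a step integrates a function of $x$ over the region so described. Put $(J\phi)(y)=\int_0^y\phi$.

\begin{lem}\label{lem:step}
One step sends $\det(\phi_i(x_j))$ to the following determinant. Its rows are the functions $J\phi_1,\ldots,J\phi_d$, preceded by the function $1$ if the upper step is $\sN$. Its columns evaluate them at $y_1,y_2,\ldots$, followed by the point $1$ if the lower step is $\sN$.
\end{lem}

\begin{proof}
In the cases $(\sE,\sE)$ and $(\sN,\sE)$, integrate each column over its own interval. The result is obtained from the stated determinant by taking differences of consecutive columns. The other two cases follow from these by setting the last $y$ equal to $1$.
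\end{proof}

In particular, the volume of the fillings to the left of a diagonal is an antisymmetric polynomial in the entries of that diagonal, with rational coefficients. Rotating the diagram by a half turn shows that the same holds on the right.

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Rotate $u$ and $v$ cyclically, absorbing the remainders into the head and tail, so that the period begins at a diagonal with $k$ boxes. This shifts $n$ by one. The shift is harmless, since $\cE_k$ contains $1$ and is closed under multiplication by $w$. Let $T$ be the transfer operator of one period, and put
$$X=\{q-c: u_c=\sN\},\qquad Y=\{q-c:v_c=\sN\}.$$
These subsets of $\{0,\ldots,q-1\}$ have the same size.

\smallskip\noindent\emph{One period.}
We claim that $T$ sends $\det(\phi_r(x_s))_{r,s\le k}$, up to a fixed sign, to the determinant whose rows are the functions
$$x^i/i!\quad(i\in X),\qquad J^q\phi_1,\ldots,J^q\phi_k,$$
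and whose columns are the functionals
$$g\mapsto g^{(i)}(1)\quad(i\in Y),\qquad g\mapsto g(y_s)\quad(s\le k).$$
This follows by induction on the number of steps. Expand along the columns of the first kind and apply Lemma \ref{lem:step}. Those columns keep their entries when $g$ is replaced by $Jg$ and $i$ by $i+1$. They then have order at least one, so they vanish on a newly added row $1$.

Let $M$ be the block of this matrix indexed by $X\times Y$. The same computation with $k=0$ shows that $\pm\det M$ is the volume for the skew diagram bounded by $u$ and $v$. This diagram exists because the period begins at a shortest diagonal. Hence $\det M\ne0$.

We may therefore subtract from $J^q\phi$ a unique combination of the $x^i$, $i\in X$, so as to annihilate the functionals of the first kind. The result, denoted $G\phi$, is the unique solution of
\begin{equation}\label{eq:bvp}
g^{(q)}=\phi,\qquad g^{(i)}(0)=0\ \ (0\le i<q,\ i\notin X),\qquad g^{(i)}(1)=0\ \ (i\in Y).
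\end{equation}
The operator $G$ is bounded on $C[0,1]$, and row reduction gives
$$T\det\big(\phi_r(x_s)\big)=\gamma\det\big((G\phi_r)(y_s)\big),\qquad \gamma=\pm\det M .$$
For $k=0$ the volumes form a geometric progression, so $F$ is rational. For $k\ge1$, expand the head and tail polynomials in determinants of monomials. Andreief's formula
$$\int_{\Omega_k}\det(\phi_r(x_j))\det(\chi_s(x_j))\,dx=\det\big(\langle\phi_r,\chi_s\rangle\big),\qquad\langle\phi,\chi\rangle=\int_0^1\phi\chi,$$
shows that $f(D_n)/|D_n|!$ is a fixed rational linear combination of sequences
$$\gamma^n\det\big(\langle G^n\phi_r,\chi_s\rangle\big)_{r,s\le k},$$
where the $\phi_r$ and $\chi_s$ are monomials. The factor $\gamma^n$ can be absorbed in one row by the substitution $w\mapsto\gamma^{1/q}w$, which preserves $\cE$. It remains to show that $\sum_n\langle G^n\phi,\chi\rangle w^{qn}\in\cE$ for monomials $\phi,\chi$.

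\smallskip\noindent\emph{The resolvent.}
For small $w\ne0$, the function $Z=\sum_nw^{qn}G^n\phi$ satisfies $Z=\phi+w^qGZ$. Thus $Z^{(q)}-w^qZ=\phi^{(q)}$, and
$$Z(x)=-\sum_{j\ge1}w^{-qj}\phi^{(qj)}(x)+\sum_{\omega^q=1}c_\omega e^{\omega wx},$$
the first sum being finite. The function $Z-\phi$ satisfies the boundary conditions in \eqref{eq:bvp}. This gives $q$ linear equations for the $c_\omega$, with coefficients $\omega^i$ or $\omega^ie^{\omega w}$, whose right-hand sides are Laurent polynomials in $w$. A nonzero solution of the homogeneous system would give $g=w^qGg$ with $g\ne0$, which is impossible for small $w$. By Cramer's rule $c_\omega\in\cE$. Since also $\langle e^{\omega wx},\chi\rangle\in\cE$, we get $\langle Z,\chi\rangle\in\cE$.

\smallskip\noindent\emph{The radius of convergence.}
The diagrams lie within a bounded distance of a line of finite positive slope. A chain of boxes moves to the right and down, so its length is at most some constant $h$. Give each box any entry in $((r-1)/h,r/h)$, where $r$ is the length of the longest chain ending at that box. Every such filling is increasing, so the volume is at least $h^{-|D_n|}$. Finally, $|D_n|=O(n)$.
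\end{proof}

For $u=v=\sN\sE$, and for $u=\sN\sE$, $v=\sE\sN$, the problem \eqref{eq:bvp} becomes, up to reflection, the one underlying the even and the odd strips of \cite{BR} respectively. We shall need no information about its eigenvalues.

\section{The Frobenius map}\label{sec:frob}

Fix a number field $K$, an infinite set $\cP$ of primes, and an embedding $K\to\Q_\ell$ for each $\ell\in\cP$. Let $v_\ell$ be the resulting valuation. ``For large $\ell$'' means for all but finitely many $\ell\in\cP$. We record residues modulo all large primes at once in the ring
$$\cA=\prod_{\ell\in\cP}\F_\ell\Big/\bigoplus_{\ell\in\cP}\F_\ell$$
(compare \cite{kontsevich}). A nonzero element of $K$ is an $\ell$-adic unit for large $\ell$, so reduction embeds $K$ in $\cA$. Put $\theta=w\,d/dw$.

\begin{defi}
A series $F=\sum c_nw^n\in K((w))$ \emph{has weight $k$} if there is an integer $C\ge1$ such that $c_n=0$ for $n<-C$ and, for large $\ell$,
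\begin{equation}\label{eq:weight}
v_\ell(c_n)\ge-k\left\lfloor\frac{n+C}{\ell-C}\right\rfloor\qquad\text{for all }n\ge-C .
\end{equation}
The set of such series is denoted by $\cR_k$.
\end{defi}

The constant $C$ may always be increased, and $\cR_0\subset\cR_1\subset\cdots$. Fix $k\ge1$, $n\in\Z$ and $m\ge0$. We have
$$n+m\ell+C=m(\ell-C)+n+(m+1)C .$$
So for large $\ell$ the floor in \eqref{eq:weight} at the index $n+m\ell$ equals $m$ if $n\ge-(m+1)C$, and is smaller otherwise. Hence the residues
$$c_{n,m}=\Big((-\ell)^{km}c_{n+m\ell}\bmod\ell\Big)_{\ell}\in\cA$$
are defined, and they vanish for $n<-(m+1)C$. The \emph{Frobenius map} is
$$\Phi_k:\cR_k\to\cA((w))[[y]],\qquad \Phi_k(F)=\sum_{m\ge0}\sum_nc_{n,m}w^ny^m .$$

\begin{lem}\label{lem:hom}
Each $\cR_k$ is a field containing $K(w)$ and closed under $\theta$. For $k\ge1$, the map $\Phi_k$ is a ring homomorphism, commutes with $\theta$, and fixes every element of $\cR_{k-1}$.
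\end{lem}

\begin{proof}
Clearly $\cR_k$ contains $K[w,w^{-1}]$ and is closed under sums and under $\theta$. If two series satisfy \eqref{eq:weight} with constant $C$, their product satisfies it with $2C$.

For inverses it suffices to treat $1+U$, where $U=\sum_{n\ge1}u_nw^n\in\cR_k$. If the floor in \eqref{eq:weight} equals $m\ge1$, then $n\ge m(\ell-2C)$. Therefore $v_\ell(u_n)\ge-k\lfloor n/(\ell-2C)\rfloor$. This bound is preserved by products, so it holds for $(1+U)^{-1}=\sum(-U)^j$, which thus lies in $\cR_k$.

The map $\Phi_k$ is additive, and it commutes with $\theta$ because $n+m\ell\equiv n$. If $F\in\cR_{k-1}$, then $c_{n,0}=c_n$ and $c_{n,m}=0$ for $m\ge1$, so $\Phi_k(F)=F$.

It remains to consider a product of $\sum c_aw^a$ and $\sum d_bw^b$, both with constant $C$. Fix $n,m$, and consider
$$(-\ell)^{km}\sum_{a+b=n+m\ell}c_ad_b .$$
For each term let $m',m''$ be the floors in \eqref{eq:weight} at $a,b$. Since
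$$(a+C)+(b+C)=m(\ell-C)+n+(m+2)C,$$
we have $m'+m''\le m$ as soon as $\ell-C>n+(m+2)C$. The terms with $m'+m''<m$ vanish modulo $\ell$. The others are exactly those with
$$a=n'+m'\ell,\qquad b=n''+m''\ell,\qquad m'+m''=m,\qquad n'+n''=n,$$
where $n'\ge-(m'+1)C$ and $n''\ge-(m''+1)C$. This finite set of quadruples does not depend on $\ell$. So the sum reduces to $\sum c_{n',m'}d_{n'',m''}$, which is the coefficient of $w^ny^m$ in the product of the images.
\end{proof}

We now compute $\Phi_k$ on the series of interest. Put
$$B(y)=\sum_{m\ge0}\frac{y^m}{m!^k}.$$

\begin{defi}
A \emph{tower} of weight $k$ is a sequence $F_0,F_1,\ldots$ in $\cR_k$ such that
$$\Phi_k(F_j)=\sum_{m\ge0}\frac{y^m}{m!^k}\,F_{j+m}\qquad\text{for all }j\ge0 .$$
\end{defi}

\begin{lem}\label{lem:towers}
The following are towers of weight $k\ge1$.
\begin{enumerate}
\item[(a)] The series $F_j=\sum_nH_{n+j}w^n/n!^k$, where the $H_n\in K$ are $\ell$-integral and satisfy \eqref{eq:kummer} for large $\ell$.
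\item[(b)] The series $F_j=\big(w^{e_1}R_1^{(j)}\big)\odot\cdots\odot\big(w^{e_k}R_k^{(j)}\big)$, where $e_i\in\Z$, each $R_i$ is a quotient of exponential sums with coefficients and frequencies in $K$, and $R^{(j)}$ is the $j$-th derivative.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The weight is $k$ because $v_\ell(n!)\le n/(\ell-1)$. For $0\le n,m<\ell$, Wilson's theorem gives
$$\frac{(n+m\ell)!}{(-\ell)^m}\equiv n!\,m!\pmod\ell ,$$
and \eqref{eq:kummer} gives $H_{n+j+m\ell}\equiv H_{n+j+m}$. So $c_{n,m}=H_{n+j+m}/(n!^km!^k)$ for $n\ge0$. For $n<0$, $m\ge1$ and large $\ell$, we have $v_\ell((n+m\ell)!)=m-1$, so $c_{n,m}=0$.

(b) Since $K$ embeds in $\Q_\ell$, each $\omega\in K$ satisfies $\omega^\ell\equiv\omega$ for large $\ell$. Part (a) with $H_n=\omega^n$ then gives $\Phi_1(e^{\omega w})=e^{\omega(w+y)}$. By Lemma \ref{lem:hom}, every quotient $R$ of exponential sums over $K$ has weight $1$, and
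$$\Phi_1(w^eR)=w^eR(w+y)=\sum_{m\ge0}\frac{y^m}{m!}\,w^eR^{(m)}(w).$$
This applies to the derivatives of $R$ as well. Directly from the definitions, a Hadamard product of $k$ series of weight $1$ has weight $k$, and its numbers $c_{n,m}$ are the products of those of the factors.
\end{proof}

\section{Differential relations in a tower}

The next lemma is where the hypothesis $k\ge2$ enters. For $k=1$ we have $\log B(y)=y$.

\begin{lem}\label{lem:log}
Let $k\ge2$ and write $\log B(y)=\sum_{m\ge1}b_my^m$. Then $b_m\ne0$ for every $m\ge1$.
\end{lem}

\begin{proof}
By a theorem of Laguerre \cite[Part V, Problem 65]{PS}, if a real polynomial $\sum a_my^m$ has only real zeros, then so does $\sum a_my^m/m!$. Apply this $k-1$ times to $(1+y/N)^N$ and let $N\to\infty$. By Hurwitz's theorem $B$ has only real zeros, and they are negative since its coefficients are positive. The entire function $B$ is nonconstant and has order $1/k<1$. So Hadamard's theorem gives a nonempty product $B(y)=\prod_j(1+y/\rho_j)$ with $\rho_j>0$. Hence $(-1)^{m-1}mb_m=\sum_j\rho_j^{-m}>0$.
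\end{proof}

\begin{prop}\label{prop:key}
Let $(F_{t,m})_{m\ge0}$, $t=1,\ldots,s$, be towers of weight $k\ge2$. Suppose that the series $\theta^aF_{t,0}$, for $a\ge0$ and $1\le t\le s$, are algebraically dependent over $\cR_{k-1}$. Then there are linear differential operators $L_1,\ldots,L_s\in K((w))[\theta]$, not all zero, such that
$$\sum_{t=1}^sL_tF_{t,m}=0\qquad\text{for every }m\ge1 .$$
\end{prop}

\begin{proof}
Let $P$ be a nonzero polynomial over $\cR_{k-1}$, in variables $X_{t,a}$, that vanishes at $X_{t,a}=\theta^aF_{t,0}$ and has the least possible total degree. Let $p_{t,a}$ be the value of $\partial P/\partial X_{t,a}$ at that point, and put $L_t=\sum_ap_{t,a}\theta^a$. By minimality, some $p_{t,a}$ is nonzero.

Write $B(y)^N=\sum_m\beta_m(N)y^m$, and set
$$\widehat F_{t,N}=\sum_{m\ge0}\beta_m(N)\,y^mF_{t,m}\in\cR_k[[y]].$$
Extend $\Phi_k$ to $\cR_k[[y]]$ by $\sum y^jG_j\mapsto\sum y^j\Phi_k(G_j)$. By Lemma \ref{lem:hom}, the extension is a ring homomorphism that commutes with $\theta$ and fixes the coefficients of $P$. By the definition of a tower, it sends $\widehat F_{t,N}$ to $\widehat F_{t,N+1}$. Since $\widehat F_{t,0}=F_{t,0}$ and $K$ embeds in $\cA$, induction gives
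\begin{equation}\label{eq:deformed}
P\big(\theta^a\widehat F_{t,N}\big)=0\quad\text{in }K((w))[[y]],\qquad N=0,1,2,\ldots
\end{equation}

We have $\beta_0=1$. For $m\ge1$, $\beta_m(N)$ is a polynomial in $N$ with constant term $0$ and linear coefficient $b_m$. So the coefficient of $y^m$ in \eqref{eq:deformed} is a polynomial in $N$, and it must vanish identically. By Taylor's formula its linear coefficient is $b_m\sum_tL_tF_{t,m}$. Lemma \ref{lem:log} completes the proof.
\end{proof}

\section{Proofs of the main results}

We first remove the complex constants. Suppose that series with coefficients in $K$ satisfy a nontrivial polynomial relation whose coefficients are $\C$-linear combinations of elements of $\cR_{k-1}$. Expand the scalars in a basis of $\C$ over $K$. Each component is again a relation, and at least one is nontrivial. So there is a nontrivial relation over $\cR_{k-1}$.

\begin{proof}[Proof of Theorem \ref{thm:kummer}]
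The operator $w^{-1}\theta^k$ sends $\sum H_nw^n/n!^k$ to $\sum H_{n+1}w^n/n!^k$. So a linear relation among the shifted sequences gives a nontrivial linear differential relation among the series.

Conversely, suppose that the series and their derivatives are algebraically dependent. Take $K=\Q$, and apply Proposition \ref{prop:key} to the towers
$$F_{t,m}=\sum_nH^{(t)}_{n+m}\,\frac{w^n}{n!^k}$$
of Lemma \ref{lem:towers}(a). After multiplying by a power of $w$, we may write $L_t=\sum_{j\ge0}w^jQ_{t,j}(\theta)$, where the $Q_{t,j}$ are polynomials and the $Q_{t,0}$ are not all zero. Choose $N\ge0$ such that $Q_{t,0}(N)\ne0$ for some $t$. The coefficient of $w^N$ in $\sum_tL_tF_{t,m}=0$ reads
$$\sum_{t=1}^s\sum_{i=0}^N\frac{Q_{t,N-i}(i)}{i!^k}\,H^{(t)}_{m+i}=0\qquad(m\ge1).$$
The coefficients do not depend on $m$, and those with $i=N$ are not all zero. This is the required relation.
\end{proof}

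\begin{proof}[Proof of Theorem \ref{thm:hadamard}]
Write
$$F=\sum_t\big(w^{e_{t1}}R_{t1}\big)\odot\cdots\odot\big(w^{e_{tk}}R_{tk}\big),$$
and suppose that $F$ satisfies a differential equation over $\cK_k$. Clear denominators. Only finitely many generators of $\cK_k$ occur, so we can choose a number field $K$ containing all the algebraic numbers used to define them and $F$. Let $\cP$ be the infinite set of primes that split completely in $K$. The generators that occur lie in $\cR_{k-1}$, by Lemma \ref{lem:towers}(b) and the bound on $v_\ell(n!)$. So $F$ satisfies a differential equation over $\cR_{k-1}$.

Define $F_m$ by replacing every $R_{ti}$ in $F$ with its $m$-th derivative. By Lemma \ref{lem:towers}(b), the $F_m$ form a tower. By Proposition \ref{prop:key}, the series $F_1,F_2,\ldots$ all solve one nonzero linear differential equation. Its solutions in $K((w))$ form a finite-dimensional space over $K$. Hence there is a nontrivial finite relation $\sum_mq_mF_m=0$ with $q_m\in K$. Applying $\Phi_k$ and taking the coefficient of $y^j$ gives
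\begin{equation}\label{eq:rec}
\sum_mq_mF_{m+j}=0\qquad\text{for all }j\ge0 .
\end{equation}

For $N\ge0$ put $h_R(N)=N!\,[w^N]R$. Let $n_0\ge0$ be at least as large as all the $e_{ti}$. For $n\ge n_0$ and $e=e_{ti}$,
$$[w^n]\,w^eR^{(m)}=\frac{h_R(n+m-e)}{(n-e)!}.$$
Consequently
\begin{equation}\label{eq:separate}
n!^k\,[w^n]F_m=\sum_tr_t(n)\,H_t(n+m)\qquad(n\ge n_0,\ m\ge0),
\end{equation}
where $r_t(n)=\prod_in!/(n-e_{ti})!$ is a rational function and $H_t(N)=\prod_ih_{R_{ti}}(N-e_{ti})$. Replace the $r_t$ by a basis of their span, and the $H_t$ by the corresponding linear combinations. Then \eqref{eq:separate} still holds, with linearly independent $r_t$.

Substitute \eqref{eq:separate} in \eqref{eq:rec}, with $j=N-n$:
$$\sum_tr_t(n)\Big(\sum_mq_mH_t(N+m)\Big)=0\qquad(n_0\le n\le N).$$
For large $N$, the $r_t$ are linearly independent on $\{n_0,\ldots,N\}$. So every inner sum vanishes. Thus each $H_t$ eventually satisfies a linear recurrence with constant coefficients, and grows at most exponentially. By \eqref{eq:separate} with $m=0$, we get $[w^n]F=O(c^n/n!^k)$ for some $c$. This contradicts the finite radius of convergence.
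\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:periodic} and \ref{thm:strip}]
Part (a) of Theorem \ref{thm:periodic} is contained in Proposition \ref{prop:structure}. The same proposition shows that the field described in part (b) lies in $\cK_k$, and that Theorem \ref{thm:hadamard} applies to $F$. Apart from finitely many terms, the $m$-strips form a periodic family of thickness $\lfloor m/2\rfloor$, so Theorem \ref{thm:strip} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diag}]
Put $E_i=e^{x_i}$, and let $D$ be the denominator of $G$. The operators $\partial_i=\partial/\partial x_i$ act on the ring $\Z[E_1,\ldots,E_k,1/D]$. Modulo a prime $\ell$, the operator $\partial_i^\ell$ is a derivation that agrees with $\partial_i$ on every $E_j$, so it equals $\partial_i$. Hence $H_n=(\partial_1\cdots\partial_k)^nG(0)$ is a Kummer sequence for the primes not dividing the value of $D$ at the origin. Now apply Theorem \ref{thm:kummer} with $s=1$.
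\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:patterns}]
Forbid the $40$ patterns $\pi\in S_5$ in which $\pi_1,\pi_3,\pi_5$ is monotone. A permutation avoids them if and only if its entries in odd positions alternate, and so do its entries in even positions. For $n\ge2$ there are therefore $\binom{2n}{n}(2A_n)^2$ avoiders of length $2n$. So the even part of the exponential generating function is $4\sum\bar A_n^2x^{2n}$, up to a polynomial. If the whole series were differentially algebraic, then so would be
$$\sum_n\bar A_n^2w^n=(\tan w+\sec w)\odot(\tan w+\sec w).$$
This series lies in $\cE_2$ and has radius of convergence $\pi^2/4$, contrary to Theorem \ref{thm:hadamard}.
\end{proof}

\section{Additional comments and questions}

\paragraph{1. Formulas that remain possible.}
Theorem \ref{thm:strip} does not exclude infinite sums of elementary functions. Put $\lambda_j=2(-1)^{j+1}/(\pi(2j-1))$, so that $\bar A_n=2\sum_j\lambda_j^{n+1}$ for $n\ge1$ \cite{elkies}. Inserting this in \eqref{eq:four} gives, for the $4$-strip and small $w$,
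$$\sum_{n\ge1}\frac{f(D_n)}{(4n)!}\,w^{2n}=2\sum_{j\ge1}\lambda_j\Big((1-\lambda_j^4w^2)\sec(\lambda_jw)-1\Big).$$
The theorem says that this sum cannot be evaluated in differentially algebraic terms.

\paragraph{2. Other congruences.}
Proposition \ref{prop:key} applies to any tower. For example, let $H_n$ be the Bell numbers and let $S$ be the shift. Touchard's congruence $H_{n+\ell}\equiv H_n+H_{n+1}$ shows, as in Lemma \ref{lem:towers}(a), that the series $\sum_n((1+S)^mH)_nw^n/n!^k$ form a tower. They are linearly independent, because $H_n$ grows faster than exponentially. So $\sum H_nw^n/n!^k$ is differentially transcendental for every $k\ge2$.

\paragraph{3. Open problem: Generalized tableaux.}
In \cite[Section 9]{BR} it is suggested that the head and tail be replaced by shapes that are not Young diagrams. The head and tail polynomials are then no longer antisymmetric, and Proposition \ref{prop:structure} does not apply. Does Theorem \ref{thm:periodic} remain true for such families?

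\paragraph{4. Open problem: Ordinary generating functions.}
The Frobenius map is trivial on series with integer coefficients, so it says nothing about $\sum H_nw^n$. Does Theorem \ref{thm:kummer} also hold for $k=0$? Special cases are treated in \cite{BDR}, and the question is related to a problem of Pak and Yeliussizov \cite{pak}. We also do not know whether a single pattern suffices in Corollary \ref{cor:patterns}.

\end{document}
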